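\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rad}{\mathfrak{R}}

\title{Optimality of Ivanov-Regularised Least Squares among Efficient Estimators over Large Function Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider regression over a class with metric entropy $\eps^{-2/\beta}$, where $\beta \in (0,1)$. Least squares constrained to the class has worst-case squared $L^2$ error of order $n^{-\beta/2}$, while the minimax order is $n^{-\beta/(1+\beta)}$. For interpolation spaces of a known RKHS, a convex programme attains the faster order. We prove that no efficient method does so for general classes. Let an estimator access the class by solving $T$ optimisation problems over it, with arbitrary and adaptively chosen objectives. The best possible error is, up to constants,
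\[
n^{-\beta/(1+\beta)} + \min \{ n^{-\beta/2}, (\log 2T)^{-\beta} \}.
\]
Thus $\exp(n^{1/2})$ optimisations achieve no better order than one least-squares fit. For subsets of an interpolation ball of an unknown RKHS, the same formula holds with $T$ in place of $\log 2T$. For unions of translates of any symmetric convex set, the best error is the localised Gaussian complexity of that set, up to a logarithmic factor. Finally, if one-way functions exist, there are known convex classes over which least squares runs in polynomial time, and on which no polynomial-time estimator improves on the order $n^{-\beta/2}$ by more than $(\log n)^{1/2}$.
\end{abstract}

\textbf{Keywords:} Computational Lower Bound, Interpolation Space, Ivanov Regularisation, Metric Entropy, Regression

\section{Introduction}

Ivanov regularisation estimates a regression function by minimising the empirical risk over a prescribed set. The obvious set to use is a class $A$ known to contain the regression function. For small classes this choice is minimax optimal, but for large classes it is not. Suppose that the metric entropy of $A$ at scale $\eps$ is of order $\eps^{-2/\beta}$ with $\beta \in (0,1)$, which is called the non-Donsker regime. The squared error of least squares from $n$ observations can then be of order $n^{-\beta/2}$ \citep{birge1993}, while the minimax order is $n^{-\beta/(1+\beta)}$. The general methods which attain the minimax order search through an exponentially large net of $A$.

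\citet{page2017} show that the search can be avoided for an important family of large classes, namely balls in the interpolation spaces of a reproducing-kernel Hilbert space (RKHS) with a bounded kernel. They constrain least squares to a large ball of the RKHS, clip the result, and obtain the order $n^{-\beta/(1+\beta)}$ from a convex programme. Their proof uses empirical processes and no spectral theory. One might therefore hope that it reflects a general principle: whenever we can optimise over a class, some other radius, penalty or loss function, or some combination of fits, will give the minimax order.

This paper shows that there is no such principle. The gap between least squares and the minimax order is a computational barrier, and least squares is optimal among efficient general methods.

Our first results are unconditional. They concern estimators which access $A$ through an optimisation oracle. The estimator submits an objective and receives a minimiser over $A$. The objective need not be convex or additive, and it may depend on the data and on all previous answers. The model covers Ivanov, Tikhonov and Morozov regularisation based on $A$ with any loss, together with validation, bagging, boosting and aggregation of such fits. We determine the best possible error for every number of calls. It stays at the order $n^{-\beta/2}$ for $\exp(n^{1/2})$ calls, and from then on it has the order attained by exhaustive search. With polynomially many calls, an error of $\eps^2$ requires order $\eps^{-4/\beta}$ observations instead of $\eps^{-2-2/\beta}$.

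The proof is based on a coupling. If the regression function is random with amplitude $\rho$, then the data move each of its values by about $\rho^2$ in the posterior. Hence, the regression function is within about $\rho^2$ of a function which is \emph{exactly independent of the data}. We hide it among independent copies of that function, each surrounded by small perturbations. Exchangeability then prevents any objective from singling it out.

We then remove the oracle. If one-way functions exist, the barrier persists for a class which is completely known to the estimator, and over which least squares is computable in polynomial time.

\section{Large Classes and Interpolation Spaces} \label{sClasses}

Throughout, $n \geq 2$, $\beta \in (0,1)$ and $p = 2/\beta > 2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants depending only on $\beta$. The Euclidean norm and inner product are $\lvert \cdot \rvert$ and $\langle \cdot, \cdot \rangle$.

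Unless stated otherwise, the covariate space is $S = \{1, 2, \ldots\}$. This simplifies tie-breaking and measurability, and all of our hard instances are finitely supported. We identify $\real^n$ with the functions which vanish outside $\{1, \ldots, n\}$. Let $L^\infty$ be the space of bounded functions on $S$. A \emph{class} is a non-empty compact subset of $L^\infty$. Let $N(A, \eps)$ be the smallest number of closed $\lVert \cdot \rVert_\infty$-balls of radius $\eps$, with arbitrary centres, which cover $A$. Define
\[
\cE_\beta = \{ \text{classes } A \subseteq [-1,1]^S : \log N(A, \eps) \leq \eps^{-2/\beta} \text{ for all } \eps > 0 \}.
\]
Let $\cE_\beta^{\mathrm{c}}$ consist of those members of $\cE_\beta$ which are convex and symmetric about $0$.

Let $H$ be an RKHS whose kernel satisfies $k(x,x) \leq 1$ for all $x$. For $f \in L^\infty$, put
\[
K(f,t) = \inf_{h \in H} ( \lVert f - h \rVert_\infty + t \lVert h \rVert_H ) \quad \text{and} \quad \lVert f \rVert_\beta = \sup_{t > 0} t^{-\beta} K(f,t).
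\]
This is the norm of $[L^\infty, H]_{\beta, \infty}$. We do not require $H$ to be dense in $L^\infty$. Write $B_\beta(H)$ for the unit ball. Every $f \in B_\beta(H)$ has $\lVert f \rVert_\infty \leq K(f,1) \leq 1$, and for each $t > 0$ there is an $h \in H$ with
\begin{equation}
\lVert f - h \rVert_\infty \leq 2 t^\beta \quad \text{and} \quad \lVert h \rVert_H \leq 2 t^{\beta - 1}. \label{eApprox}
\end{equation}
For $h \in H$ we have $K(h,t) \leq \min \{ \lVert h \rVert_\infty, t \lVert h \rVert_H \}$, so
\begin{equation}
\lVert h \rVert_\beta \leq \lVert h \rVert_\infty^{1-\beta} \lVert h \rVert_H^\beta. \label{eInter}
\end{equation}
Let $\cH_\beta$ be the collection of classes contained in $B_\beta(H)$ for some such $H$.

\section{Literature Review}

For a known kernel, optimal rates over interpolation spaces are given by \citet{steinwart2009} and \citet{zhang2024} under spectral assumptions, and by \citet{page2017} without them. The last paper leaves open whether the order $n^{-\beta/(1+\beta)}$ is optimal over $[L^\infty, H]_{\beta, \infty}$.

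For general classes, the minimax order is determined by metric entropy \citep{birge1983, yang1999}. \citet{birge1993} show that minimum contrast estimators can miss it in the non-Donsker regime. \citet{rakhlin2017} recover it by aggregating least-squares fits over the cells of a net. Least squares is known to be optimal for some large classes \citep{han2021} and suboptimal for others \citep{kur2024}. Its error over a convex set is governed by a localised Gaussian width \citep{chatterjee2014}, whereas the minimax error is governed by local entropy \citep{neykov2023}. \citet{pathak2026} study the relationship between these quantities.

Efficient and nearly minimax estimators have been built for particular geometries, including multivariate convex functions \citep{kur2022}, ellitopes \citep{juditsky2020} and balls of symmetric norms \citep{neykov2026}. These results leave open whether the ability to optimise over the class is enough.

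Computational lower bounds in statistics usually concern models in which the natural optimisation problem is itself hard, as in \citet{berthet2013}. Closer to our question, \citet{hazan2016} show that an optimisation oracle does not give efficient learning in the adversarial online setting. \citet{brieden2001} use hidden spikes to show that the diameter of a convex body is hard to approximate from an oracle. Our argument for convex objectives adapts this idea, although a single spike cannot be hidden from general objectives. \citet{decatur2000} combine one-way functions with the wire-tap codes of \citet{wyner1975} to separate computational from statistical sample complexity in classification. We use the same two ingredients in Section \ref{sPoly}, where the additional difficulty is to keep optimisation over the class easy.

We know of no earlier result which establishes the least-squares order as a lower bound over non-Donsker entropy classes for all oracle-efficient estimators.

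\section{Contribution}

The main result is the exact trade-off between error and number of oracle calls over $\cE_\beta$ (Theorem \ref{tEntropy}). Up to logarithms, it also holds for convex classes. Theorem \ref{tKernel} gives the exact trade-off over $\cH_\beta$, and Proposition \ref{pLower} answers the question left open by \citet{page2017}. These orders are collected in Table \ref{tRes}. For $\cE_\beta$, the upper bound with one call and the order with unlimited calls are classical. The main novelty is the lower bound between these extremes.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
Collection & $\cE_\beta$ & $\cH_\beta$ \\
\hline
Least-squares order $n^{-\beta/2}$ & $\log T \leq n^{1/2}$ & $T \leq n^{1/2}$ \\
Order in the intermediate range & $(\log T)^{-\beta}$ & $T^{-\beta}$ \\
Minimax order $n^{-\beta/(1+\beta)}$ & $\log T \geq n^{1/(1+\beta)}$ & $T \geq n^{1/(1+\beta)}$
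\end{tabular}
\caption{Optimal orders of the expected squared $L^2(P)$ error with $T$ calls}
\label{tRes}
\end{table}

Two further results show that the barrier is not an artefact of this formulation. Theorem \ref{tTrans} dispenses with entropy conditions and applies to every symmetric convex set. Theorem \ref{tPoly} dispenses with the oracle. It is the only result which relies on an unproved assumption.

\section{Problem Definition}

The regression function $g$ lies in a class $A$. Let $P_n$ be the empirical distribution of the covariates. We use two models for the data.
\begin{itemize}
\item[($Y$1)] The $(X_i, Y_i)$ for $1 \leq i \leq n$ are i.i.d.\ with $X_i \sim P$, $\expect(Y_i \vert X_i) = g(X_i)$ and $\operatorname{var}(Y_i \vert X_i) \leq 1$.
\item[($Y$2)] We have $S = \{1, \ldots, n\}$, $X_i = i$ and $Y = g + \xi$ with $\xi \sim \mathrm{N}(0, I_n)$. In this case $P = P_n$.
\end{itemize}

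A \emph{selection rule} is a map $c$ which assigns to every class $A$ a finite non-empty list $c(A)$ of elements of $A$, and which has the following property.
\begin{itemize}
\item[($O$)] If the class $A' \subseteq A$ contains every entry of $c(A)$, then $c(A') = c(A)$.
\end{itemize}
The main example is minimisation over $A$ of any lower semicontinuous function $\Psi : L^\infty \to (-\infty, \infty]$, with ties broken lexicographically. Joint minimisation over several elements of $A$ is another. We call the rule \emph{convex} if it minimises a continuous convex function $\Psi : L^\infty \to \real$ with lexicographic tie-breaking.

A \emph{$T$-call estimator} sees the data and then submits selection rules one at a time, receiving $c(A)$ for each. Its choices may be randomised and may depend on the data and on earlier answers. Whatever the class, it stops having received at most $T \geq 1$ functions in total. It then outputs an arbitrary function $\hat g_A$. Its own computations are unrestricted, and all maps are assumed to be measurable. For a collection $\mathcal{C}$ of classes, define
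\[
R(\mathcal{C}, n, T) = \inf_{\hat g} \sup_{A \in \mathcal{C}} \sup \expect \left( \lVert \hat g_A - g \rVert_{L^2(P)}^2 \right).
\]
The infimum is over $T$-call estimators, and the inner supremum is over all data distributions in the model with $g \in A$. All of our lower bounds hold with standard Gaussian errors and with $P$ known.

\section{Ivanov Regularisation and Its Limits}

Two lemmas drive the analysis. For a class $B$, let
\[
\rad(B) = \sup_{x, a} \expect \left( \sup_{f \in B} \frac{1}{n} \sum_{i=1}^n \zeta_i a_i f(x_i) \right),
\]
where the $\zeta_i$ are independent random signs, $x \in S^n$ and $\lvert a \rvert^2 \leq n$. Note that $\rad(\conv B) = \rad(B)$. The first lemma is a standard bound for constrained least squares.

\begin{lemma} \label{lLS}
Assume ($Y$1) with $\lVert g \rVert_\infty \leq 1$. Let $\hat f$ minimise $\sum_i (f(X_i) - Y_i)^2$ over a fixed class $B \subseteq [-1,1]^S$. Then
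\[
\expect \left( \lVert \hat f - g \rVert_{L^2(P)}^2 \right) \leq \inf_{f \in B} \lVert f - g \rVert_{L^2(P)}^2 + 10 \rad(B).
\]
\end{lemma}

The second lemma gives conditions under which deleting the regression function from the class is unlikely to affect any oracle estimator.

\begin{lemma} \label{lDecoy}
Let $g$ be a random element of $\real^n$, and let the data be generated with regression function $g$. Let $u_0$ be a random element of $\real^n$ which is independent of the data. For $M \geq 2$, let $u_1, \ldots, u_{M-1}$ be independent copies of $u_0$, independent of everything else. For a class $W \subseteq \real^n$, put
\[
A^- = \bigcup_{j=1}^{M-1} (u_j + W) \quad \text{and} \quad A = A^- \cup \{ g \}.
\]
Every $T$-call estimator satisfies
\[
\prob( \hat g_A \neq \hat g_{A^-} ) \leq \prob( g - u_0 \notin W ) + T/M.
\]
If $A$ and $A^-$ are replaced by their symmetric convex hulls, the same holds with $(n+1) T/M$ in place of $T/M$.
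\end{lemma}

The function $u_0$ will depend on both $g$ and the noise. It appears only in the analysis. The class $A$ does not depend on the covariates or the noise, so conditional on $g, u_1, \ldots, u_{M-1}$ we have a legitimate instance of the regression problem.

\section{Estimator Definition} \label{sEst}

Three estimators give the upper bounds under ($Y$1). The first is least squares over $A$, which uses one call.

\subsection{Building a Net}

Let $T \geq 2$ and $m = \min \{ T, \lfloor \exp(n^{1/(1+\beta)}) \rfloor \}$. Obtain $f_1 \in A$ by minimising a constant function. For $1 \leq j < m$, let $f_{j+1}$ maximise $\min_{i \leq j} \lVert f - f_i \rVert_\infty$ over $f \in A$. The \emph{net estimator} is least squares over $\conv \{ f_1, \ldots, f_m \}$. It is again an Ivanov-regularised estimator with a convex constraint. All of its calls are spent on finding the constraint set.

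\subsection{Building a Subspace}

Let $T \geq 2$ and $m = \min \{ T - 1, \lceil n^{1/(1+\beta)} \rceil \}$. For $0 \leq j < m$, let $f_{j+1} \in A$ maximise the $L^2(P_n)$ distance to the span of $f_1, \ldots, f_j$. Let $\tilde g$ be a least-squares fit in the span of $f_1, \ldots, f_m$. The \emph{subspace estimator} minimises $\lVert f - \tilde g \rVert_{L^2(P_n)}$ over $f \in A$. It uses $m + 1$ calls.

\section{Expectation Bounds for Oracle Estimators}

To apply Lemma \ref{lDecoy}, we take $g$ to be uniform on $[-\rho, \rho]^n$. A posterior quantile transform gives a function $u_0$ which is independent of the data and typically within order $\rho^2$ of $g$ at each point. A class in $\cE_\beta$ has room for perturbations of size $n^{-\beta/2}$ at $n$ points, which allows $\rho^2 \asymp n^{-\beta/2}$. It also has room for $M$ unrelated functions of amplitude $\rho$ when $\log M \lesssim \rho^{-2/\beta}$. These two restrictions produce the minimum in the following result.

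\begin{theorem} \label{tEntropy}
Assume ($Y$1). For all $T \geq 1$, we have
\[
R(\cE_\beta, n, T) \asymp n^{-\beta/(1+\beta)} + \min \left\{ n^{-\beta/2}, (\log 2T)^{-\beta} \right\}.
\]
For symmetric convex classes, we have
\[
R(\cE_\beta^{\mathrm{c}}, n, T) \gtrsim n^{-\beta/(1+\beta)} + \min \left\{ n^{-\beta/2}, (\log(2n) \log(2nT))^{-\beta} \right\}.
\]
\end{theorem}

In particular, a single least-squares fit has the optimal order over convex classes among all estimators making at most $\exp(n^{1/2}/\log n)$ calls.

\subsection{Interpolation Spaces}

We first record a statistical lower bound, which is an application of Assouad's method.

\begin{proposition} \label{pLower}
Let $H = \ell^2(S)$, $m = \lceil n^{1/(1+\beta)} \rceil$, $a = (3m)^{-\beta/2}$ and $I = \{m+1, \ldots, 2m\}$. The class $A$ of functions supported on $I$ and bounded by $a$ belongs to $\cE_\beta^{\mathrm{c}}$ and is contained in $B_\beta(H)$. Assume ($Y$1) with standard Gaussian errors and $P(\{x\}) \leq 1/m$ for $x \in I$. For every estimator $\hat g$, there is a $g \in A$ such that
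\[
\prob \left( \lVert \hat g - g \rVert_{L^2(P)}^2 \geq a^2 P(I)/60 \right) \geq 1/60.
\]
\end{proposition}

Taking $P$ uniform on $I$ gives the order $n^{-\beta/(1+\beta)}$. The single distribution with $P(\{x\})$ proportional to $1/(x \log^2(x+1))$ gives the order $n^{-\beta/(1+\beta)}/\log^2 n$ for every $n$. Hence, the exponent in the high-probability bounds of \citet{page2017} over $[L^\infty, H]_{\beta,\infty}$ cannot be improved.

When the kernel is unknown, their order can still be attained with fewer than $n$ calls for large $n$. However, convex rules do not suffice.

\begin{theorem} \label{tKernel}
Assume ($Y$1). For all $T \geq 1$, we have
\[
R(\cH_\beta, n, T) \asymp n^{-\beta/(1+\beta)} + \min \left\{ n^{-\beta/2}, T^{-\beta} \right\}.
\]
If only convex rules are allowed and $T \leq \exp(n^{1/2})$, then the optimal order is $n^{-\beta/2}$, even over the symmetric convex members of $\cH_\beta$.
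\end{theorem}

\subsection{Translates of an Arbitrary Convex Set}

We now assume ($Y$2). Let $W \subseteq \real^n$ be compact, convex and symmetric about $0$, with $W \neq \{0\}$. Its localised Gaussian complexity, in the offset form of \citet{liang2015}, is
\[
\Omega(W) = \frac{1}{n} \expect \left( \sup_{f \in W} \left( 2 \langle \xi, f \rangle - \lvert f \rvert^2 \right) \right).
\]
Let $\cT(W, M)$ be the collection of classes which can be covered by $M$ translates of $W$. The metric entropy of such a class exceeds that of $W$ by at most $\log M$.

Let $\lVert \cdot \rVert_W$ be the norm on the span of $W$ with unit ball $W$. Let $\kappa(W) \geq 1$ be the smallest constant such that
\begin{equation}
\expect \left( \lVert J \xi \rVert_W^2 \right) \leq \kappa(W)^2 \, \expect \left( \lVert F(\xi) \rVert_W^2 \right), \quad \text{where } J = \expect( F(\xi) \xi^{\mathsf{T}} ), \label{eKConv}
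\end{equation}
for every square-integrable map $F$ from $\real^n$ into the span of $W$. Pisier's $K$-convexity inequality states that $\kappa(W) \leq C \log(n+1)$ for a universal constant $C$ \citep[Theorem 2.5 of][]{pisier1989}. For an ellipsoid, $\kappa(W) = 1$.

\begin{theorem} \label{tTrans}
Assume ($Y$2). For every such $W$ and all $M \geq 100 T$, we have
\[
\frac{\Omega(W)}{1200 \kappa(W)} \leq R(\cT(W,M), n, T) \leq 8 \Omega(W) + \frac{8 \log M}{n}.
\]
The upper bound is attained by least squares over $A$.
\end{theorem}

The estimator is allowed to know $W$. Whenever $\log M \leq n \Omega(W)$, the quantity in the usual upper bound for least squares is therefore a lower bound for every oracle estimator, up to a factor of order $\kappa(W)$.

\section{Expectation Bounds for Polynomial-Time Estimators} \label{sPoly}

An estimator with a full description of the class might do better than one with an oracle. To exclude this, we make the basic assumption of cryptography.
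\begin{itemize}
\item[($C$)] There exists a one-way function which is secure against polynomial-size circuits.
\end{itemize}
A \emph{polynomial-size estimator} is a sequence of randomised Boolean circuits of size polynomial in $n$, which read the responses to polynomially many bits and output a vector in binary. The circuits may depend on the class in any way.

\begin{theorem} \label{tPoly}
Assume ($Y$2) and ($C$). For all large $n$, there is a symmetric convex class $A_n \subseteq \real^n$ with the following properties.
\begin{enumerate}
\item The $L^2(P_n)$ metric entropy of $A_n$ at scale $\eps$ is $\lesssim \eps^{-2/\beta}$ for all $\eps \in (0,1]$. The minimax expected squared $L^2(P_n)$ error over $A_n$ is $\lesssim n^{-\beta/(1+\beta)}$, and that of least squares is $\lesssim n^{-\beta/2}$.
\item The class has a description of polynomial length. From it, any rational linear function can be maximised over $A_n$ to within $2^{-n}$ in polynomial time.
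\item For every polynomial-size estimator $\hat g$ and all large $n$, we have
\[
\sup_{g \in A_n} \expect \left( \lVert \hat g - g \rVert_{L^2(P_n)}^2 \right) \gtrsim \frac{n^{-\beta/2}}{(\log n)^{1/2}}.
\]
\end{enumerate}
\end{theorem}

By the second property, the Frank--Wolfe algorithm minimises the empirical risk over $A_n$ to within $1/n$ in polynomial time, which preserves the order $n^{-\beta/2}$.

The hard regression functions are generated by iterating a pseudorandom generator. Each segment of such a function encodes the seed from which all later segments are generated. The code hides this seed at the noise level of the data, but reveals it from any vector which is slightly better correlated with the segment. At lower correlations, a small perturbation in the class does at least as well as the segment, so the optimiser does not need the seed.

\section{Discussion}

For large classes, metric entropy determines what can be estimated, while Gaussian complexity determines what can be estimated by a moderate amount of optimisation. The net estimator shows that Ivanov regularisation with a well-chosen convex constraint is minimax optimal over all of $\cE_\beta$. The difficulty lies in finding that constraint. A known kernel supplies it directly, an unknown kernel lets us replace it using polynomially many calls, and in general exponentially many calls are needed.

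Our lower bounds are worst-case statements. They do not conflict with efficient minimax estimators for particular classes, such as H\"older balls, but they show that these must use more than an entropy bound and an optimisation routine.

Some questions remain. We have not removed the logarithmic factors for $\cE_\beta^{\mathrm{c}}$ in Theorem \ref{tEntropy}, or those in Theorems \ref{tTrans} and \ref{tPoly}. The classes in Theorem \ref{tPoly} are artificial, and we control their entropy only in $L^2(P_n)$ for a fixed design. It would be interesting to prove that result with $L^\infty$ entropy, or for a class already used in practice.

\appendix

\section{Proof of Upper Bounds for Random Covariates}

\textbf{Proof of Lemma \ref{lLS}} Let $\ell_f(x,y) = f(x)^2 - 2 y f(x)$ and
\[
Z(f) = \expect( \ell_f(X_1,Y_1) ) - \frac{1}{n} \sum_{i=1}^n \ell_f(X_i, Y_i).
\]
For fixed $f \in B$, the definition of $\hat f$ gives
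\[
\lVert \hat f - g \rVert_{L^2(P)}^2 - \lVert f - g \rVert_{L^2(P)}^2 \leq \sup_{f' \in B} Z(f') - Z(f),
\]
and $\expect(Z(f)) = 0$. By symmetrisation, the expected supremum is at most
\[
2 \expect \left( \sup_{f \in B} \frac{1}{n} \sum_i \zeta_i f(X_i)^2 \right) + 4 \expect \left( \sup_{f \in B} \frac{1}{n} \sum_i \zeta_i Y_i f(X_i) \right).
\]
The first term is at most $4 \rad(B)$ by the contraction principle \citep[Chapter 4 of][]{ledoux1991}. The second is at most $4 \sqrt{2} \rad(B)$, because $\expect(Y_i^2) \leq 2$. \qed

\textbf{Proof of the upper bound in Theorem \ref{tEntropy}} The process defining $\rad(B)$ is $1$-Lipschitz for $\lVert \cdot \rVert_\infty$ and has subgaussian increments for $n^{-1/2} \lVert \cdot \rVert_\infty$. Dudley's chaining bound, stopped at scale $\alpha \in [0,1]$, gives
\begin{equation}
\rad(B) \lesssim \alpha + n^{-1/2} \int_\alpha^1 (\log N(B, \eps))^{1/2} d\eps \label{eDudley}
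\end{equation}
for $B \subseteq [-1,1]^S$. Taking $\alpha = n^{-\beta/2}$ shows that $\rad(A) \lesssim n^{-\beta/2}$ for $A \in \cE_\beta$. By Lemma \ref{lLS}, least squares has error $\lesssim n^{-\beta/2}$.

Now consider the net estimator, and put $\delta = (\log m)^{-\beta/2}$, so that $N(A, \delta) \leq m$. Suppose some $f \in A$ were further than $2\delta$ from all of $f_1, \ldots, f_m$. By the greedy choice, these $m+1$ functions would be pairwise further than $2\delta$ apart, which is impossible. Hence, $g$ is within $2\delta$ of some $f_j$. By \eqref{eDudley} with $\alpha = 0$,
\[
\rad(\{f_1, \ldots, f_m\}) \lesssim n^{-1/2} \int_0^\infty \min \{ (\log m)^{1/2}, \eps^{-1/\beta} \} d\eps \lesssim n^{-1/2} (\log m)^{(1-\beta)/2} \leq \delta^2,
\]
where the last step uses $\log m \leq n^{1/(1+\beta)}$. The $f_j$ do not depend on the data, so Lemma \ref{lLS} gives error $\lesssim \delta^2 \lesssim (\log 2T)^{-\beta} + n^{-\beta/(1+\beta)}$. We use whichever of the two estimators has the smaller bound. \qed

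\textbf{Proof of the upper bounds in Theorem \ref{tKernel}} Let $A \subseteq B_\beta(H)$, and let $B_H$ be the unit ball of $H$. The reproducing property gives $\rad(r B_H) \leq r n^{-1/2}$. By \eqref{eApprox} with $t = n^{-1/2}$, we have $\rad(A) \leq 4 n^{-\beta/2}$. Hence, least squares, which is a convex rule, has error $\lesssim n^{-\beta/2}$.

Now consider the subspace estimator, and condition on the covariates. The empirical kernel operator has trace at most $1$, so its $(j+1)$th eigenvalue is at most $1/j$. Therefore, $r B_H$ is within $r j^{-1/2}$ of a subspace of dimension at most $j$ in $L^2(P_n)$. By \eqref{eApprox} with $t = j^{-1/2}$, the $j$th Kolmogorov width of $A$ in $L^2(P_n)$ is at most $4 j^{-\beta/2}$.

\citet{binev2011} prove the following for a compact subset of a Hilbert space. If its elements have norm at most $D$ and its Kolmogorov widths are at most $D j^{-\alpha}$ for all $j \geq 1$, then it lies within $C_\alpha D m^{-\alpha}$ of the span of the first $m$ greedily chosen elements. The span depends only on the covariates, so the bias--variance decomposition gives
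\[
\expect \left( \lVert \tilde g - g \rVert_{L^2(P_n)}^2 \right) \lesssim m^{-\beta} + m/n.
\]
Since $g \in A$, the output $\hat g$ satisfies $\lVert \hat g - g \rVert_{L^2(P_n)} \leq 2 \lVert \tilde g - g \rVert_{L^2(P_n)}$.

It remains to change the norm. Let $V$ denote clipping to $[-1,1]$. Appendix B of \citet{page2017} shows that
\[
Z = \sup_{h_1, h_2 \in r B_H} \left\lvert \lVert V h_1 - V h_2 \rVert_{L^2(P_n)}^2 - \lVert V h_1 - V h_2 \rVert_{L^2(P)}^2 \right\rvert
\]
satisfies $\expect(Z) \leq 64 r n^{-1/2}$. Take $t = n^{-1/(2+2\beta)}$, $r = 2 t^{\beta-1}$ and $\delta = 2 t^\beta$. By \eqref{eApprox}, both $\hat g$ and $g$ are uniformly within $\delta$ of clipped elements of $r B_H$. Two applications of the triangle inequality give
\[
\lVert \hat g - g \rVert_{L^2(P)}^2 \leq 4 \lVert \hat g - g \rVert_{L^2(P_n)}^2 + 24 \delta^2 + 2 Z.
\]
Each of $m/n$, $\delta^2$ and $r n^{-1/2}$ is $\lesssim n^{-\beta/(1+\beta)}$. The error is therefore $\lesssim T^{-\beta} + n^{-\beta/(1+\beta)}$. \qed

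\section{Proof of Lemma \ref{lDecoy}}

The counting step follows the leave-one-out argument for essential support vectors in \citet{vapnik1998}. Let
\[
A^+ = \bigcup_{j=0}^{M-1} (u_j + W),
\]
and let $A^{(j)}$ be the same union with the index $j$ omitted, so that $A^{(0)} = A^-$. Run the estimator on the actual data with the oracle for $A^+$, using the same internal randomness in every run. Call $j$ \emph{essential} if some function returned in this run does not belong to $A^{(j)}$.

Each returned function belongs to some $u_j + W$, so it makes at most one index essential. Thus there are at most $T$ essential indices. Conditional on the data and the internal randomness, $u_0, \ldots, u_{M-1}$ are i.i.d., and the run is unchanged when they are permuted. All indices are therefore essential with the same probability, and $0$ is essential with probability at most $T/M$.

Suppose that $0$ is not essential and $g - u_0 \in W$. Then $A^- \subseteq A \subseteq A^+$, and every function returned in the run lies in $A^-$. By ($O$) and induction over the calls, the runs on $A^-$, $A$ and $A^+$ submit the same rules and receive the same answers. Their outputs coincide.

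For symmetric convex hulls, replace each of the sets above by its hull. By Carath\'eodory's theorem, a returned function is a convex combination of at most $n+1$ points of the sets $\pm(u_j + W)$. It makes at most $n+1$ indices essential, and the rest of the argument is unchanged. \qed

\section{Proof of Lower Bounds for Random Covariates}

We need a bound on covering numbers.

\begin{lemma} \label{lCover}
Let $W = \{ f \in \real^m : m^{-1} \sum_x \lvert f(x) \rvert^{2p} \leq w^{2p} \}$. Then $\log N(W, \eps) \leq 3 m (w/\eps)^p$ for all $\eps > 0$.
\end{lemma}

\begin{proof}
Put $b = (w/\eps)^p$. Rounding $f/\eps$ towards zero gives $z \in \mathbb{Z}^m$ with $\lVert f - \eps z \rVert_\infty \leq \eps$ and $\sum_x \lvert z_x \rvert \leq \sum_x \lvert z_x \rvert^{2p} \leq m b^2$. For $\lambda > 0$, the number of such $z$ is at most
\[
e^{\lambda m b^2} \left( 1 + \frac{2}{e^\lambda - 1} \right)^m \leq \exp( \lambda m b^2 + 2m/\lambda ).
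\]
Take $\lambda = 1/b$.
\end{proof}

\textbf{Proof of Proposition \ref{pLower}} Lemma \ref{lCover} with $w = a$ shows that $A \in \cE_\beta^{\mathrm{c}}$. By \eqref{eInter}, every $f \in A$ has $\lVert f \rVert_\beta \leq a m^{\beta/2} \leq 1$.

Let $g(x) = \pm a$ with independent uniform signs for $x \in I$. Changing one sign changes the data distribution by a Kullback--Leibler divergence of at most $2 a^2 n/m \leq 2$. By Theorem 2.2 of \citet{tsybakov2009}, the sign of $\hat g(x)$ is wrong with probability at least $e^{-2}/4 > 1/30$. Let $Z$ be the $P$-measure of the set of $x \in I$ at which it is wrong. Then $Z \leq P(I)$ and $\expect(Z) \geq P(I)/30$, so $Z \geq P(I)/60$ with probability at least $1/60$. Finally, $\lVert \hat g - g \rVert_{L^2(P)}^2 \geq a^2 Z$. \qed

This gives the term $n^{-\beta/(1+\beta)}$ in Theorems \ref{tEntropy} and \ref{tKernel}. For the rest of this appendix, $P$ is uniform on $\{1, \ldots, n\}$, the errors are standard Gaussian, $g$ is uniform on $[-\rho, \rho]^n$, and
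\[
W = \Big\{ f \in \real^n : \frac{1}{n} \sum_x \lvert f(x) \rvert^{2p} \leq w^{2p} \Big\}, \quad w = n^{-1/p}/8.
\]
By Jensen's inequality, every $f \in W$ satisfies $\lVert f \rVert_\infty \leq \lVert f \rVert_{\ell^p} \leq 1/8$.

\begin{lemma} \label{lCouple}
There is a constant $c_0 \in (0, 1/4]$, depending only on $\beta$, such that the following holds whenever $\rho^2 \leq c_0 n^{-\beta/2}$. There is a random function $u_0$, uniform on $[-\rho, \rho]^n$ and independent of the data, with $\prob(g - u_0 \notin W) \leq 1/200$.
\end{lemma}

\begin{proof}
Let $m_x$ be the number of covariates equal to $x$, and let $Z_x$ be the sum of their responses. Given the data, the $g(x)$ are independent, with densities proportional to $\exp(Z_x t - m_x t^2/2)$ for $t \in [-\rho, \rho]$. Let $F_x$ be the corresponding distribution functions, and put
\[
u_0(x) = \rho \, ( 2 F_x(g(x)) - 1 ).
\]
Given the data, $u_0$ is uniform on $[-\rho, \rho]^n$. Hence, it is independent of the data.

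The log-density varies by at most $\Delta_x = 2 \rho ( \lvert Z_x \rvert + m_x )$ over the interval. The posterior density is therefore at least $e^{-\Delta_x}$ times the uniform density. It follows that $F_x$ differs from the uniform distribution function by at most $1 - e^{-\Delta_x} \leq \Delta_x$, and so
\[
\lvert g(x) - u_0(x) \rvert \leq 4 \rho^2 ( \lvert Z_x \rvert + m_x ).
\]
The variable $m_x$ is binomial with mean $1$. Given $m_x$ and $g$, the variable $Z_x$ is normal with mean $m_x g(x)$ and variance $m_x$. Thus $\expect( ( \lvert Z_x \rvert + m_x )^{2p} ) \lesssim 1$. Markov's inequality gives $\prob(g - u_0 \notin W) \lesssim (\rho^2/w)^{2p} \leq (8 c_0)^{2p}$, and we take $c_0$ small.
\end{proof}

\begin{lemma} \label{lRisk}
Let $\hat g^-$ be a function of the data and of randomness independent of $g$ and the data. If $\prob(\hat g \neq \hat g^-) \leq 1/100$, then $\expect( \lVert \hat g - g \rVert_{L^2(P)}^2 ) \geq \rho^2/25$.
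\end{lemma}

\begin{proof}
We may clip both functions to $[-\rho, \rho]$, so that their squared errors are at most $4\rho^2$. A point $x$ is unobserved with probability $(1 - 1/n)^n \geq 1/4$, in which case $g(x)$ has posterior variance $\rho^2/3$. The expected error of $\hat g^-$ is therefore at least $\rho^2/12$. That of $\hat g$ is at least $\rho^2/12 - 4\rho^2/100 \geq \rho^2/25$.
\end{proof}

\textbf{Proof of the lower bounds in Theorem \ref{tEntropy}} Take $M = 200 T$, and let $A$ be the random class of Lemma \ref{lDecoy}, with $u_0$ from Lemma \ref{lCouple}. By Lemmas \ref{lDecoy} and \ref{lRisk}, every $T$-call estimator has average error at least $\rho^2/25$. It remains to choose $\rho^2 \leq c_0 n^{-\beta/2}$ so that every realisation of $A$ lies in $\cE_\beta$.

Let $U = \{ g, u_1, \ldots, u_{M-1} \}$. Then $A \subseteq U + W \subseteq [-1,1]^S$. By Lemma \ref{lCover},
\[
\log N(W, \eps/2) \leq 3 \cdot 4^{-p} \eps^{-p} \leq \eps^{-p}/2.
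\]
We have $N(U, \eps/2) = 1$ for $\eps \geq 2\rho$, and $N(U, \eps/2) \leq M$ always. It is therefore enough that $\log M \leq (2\rho)^{-p}/2$. This permits $\rho^2 \asymp \min \{ n^{-\beta/2}, (\log 2T)^{-\beta} \}$.

For $\cE_\beta^{\mathrm{c}}$, take $M = 200 (n+1) T$ and use the symmetric convex hull of $A$. This is contained in $\conv(\pm U) + W$. The set $\conv(\pm U)$ is covered by one ball of radius $\eps/2$ when $\eps \geq 2\rho$. For $\eps < 2\rho$, we use Maurey's sampling argument. Each point of $\conv(\pm U)$ is the mean of a distribution on $\pm U$. By Hoeffding's inequality, the average of $l$ independent draws is further than $\eps/2$ from this point with probability at most $2n \exp(-l \eps^2/(8\rho^2))$. This is less than $1$ for some $l \lesssim (\rho/\eps)^2 \log(2n)$. There are at most $(2M)^l$ such averages, so
\[
\log N(\conv(\pm U), \eps/2) \lesssim (\rho/\eps)^2 \log(2n) \log(2M) \leq (2\rho/\eps)^p \log(2n) \log(2M).
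\]
The left-hand side is at most $\eps^{-p}/2$ if $\rho^p \log(2n) \log(2M)$ is a small enough constant. This permits $\rho^2 \asymp \min \{ n^{-\beta/2}, (\log(2n) \log(2nT))^{-\beta} \}$. \qed

\textbf{Proof of the lower bounds in Theorem \ref{tKernel}} Take $M = 200 T$, and define $A$ and $U$ as above. Let $H$ have the kernel
\begin{equation}
k(x,x') = \frac{1}{2} 1\{x = x'\} + \frac{1}{2 M \rho^2} \sum_{u \in U} u(x) u(x'), \label{eKernel}
\end{equation}
which satisfies $k(x,x) \leq 1$. We have $\lVert f \rVert_H \leq \sqrt{2} \lvert f \rvert$ for $f \in \real^n$, and $\lVert u \rVert_H \leq (2M)^{1/2} \rho$ for $u \in U$. By \eqref{eInter}, $\lVert u \rVert_\beta \leq (2M)^{\beta/2} \rho$.

For $f \in \real^n \setminus \{0\}$ and $t > 0$, put $s = t^\beta \lVert f \rVert_{\ell^p}$ and $h = f 1\{\lvert f \rvert > s\}$. Then $\lVert f - h \rVert_\infty \leq s$ and $\lvert h \rvert^2 \leq s^{2-p} \lVert f \rVert_{\ell^p}^p = s^2/t^2$. Hence,
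\begin{equation}
\lVert f \rVert_\beta \leq (1 + \sqrt{2}) \lVert f \rVert_{\ell^p}. \label{eLp}
\end{equation}
It follows that $A \subseteq U + W \subseteq B_\beta(H)$ whenever $\rho \leq (2M)^{-\beta/2}/2$. This permits $\rho^2 \asymp \min \{ n^{-\beta/2}, T^{-\beta} \}$, which proves the first lower bound.

Now suppose that only convex rules are used. Let $\rho^2 = c_1 n^{-\beta/2}$, where $c_1 \leq c_0$ is small enough that $y = 1/(16\rho)$ satisfies $y^p \geq 14 n^{1/2}$. Put
\[
W' = \{ f \in \real^n : \lVert f \rVert_{\ell^p} \leq 1/4 \} \quad \text{and} \quad A = \conv( W' \cup \{ \pm g \} ).
\]
By \eqref{eInter} and \eqref{eLp}, $A \subseteq B_\beta(H)$ for the kernel \eqref{eKernel} with $U = \{g\}$ and $M = 1$.

Run the estimator on $W'$, and condition on the data and its internal randomness. This fixes the run and leaves $u_0$ uniform. For a call with answer $f$, let $L \subseteq \real^n$ be the set of points which have a smaller objective than $f$, or have the same objective and precede $f$ lexicographically. This set is convex and disjoint from $W'$. The answer on $A$ is also $f$ provided that $L \cap A$ is empty.

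Suppose that $L$ is not empty, and let $p'$ be the conjugate exponent of $p$. By separation, there is a vector $a$ with $\lVert a \rVert_{\ell^{p'}} = 1$ and $\langle a, \cdot \rangle \geq 1/4$ on $L$. If $\lvert \langle a, g \rangle \rvert < 1/4$, then $\langle a, \cdot \rangle < 1/4$ on $A \setminus W'$, so $L \cap A$ is empty. This is the case when $g - u_0 \in W$ and $\lvert \langle a, u_0 \rangle \rvert < 1/8$.

By H\"older's inequality, the $\lfloor y^p \rfloor$ coordinates of $a$ largest in absolute value contribute at most $\rho y = 1/16$ to $\lvert \langle a, u_0 \rangle \rvert$. Any remaining coordinates are bounded by $y^{-p/p'}$, so their squares sum to at most $y^{2-p}$. Hoeffding's inequality gives
\[
\prob( \lvert \langle a, u_0 \rangle \rvert \geq 1/8 ) \leq 2 \exp(-y^p/2) \leq 2 \exp(-7 n^{1/2}).
\]
A union bound over $T \leq \exp(n^{1/2})$ calls and Lemma \ref{lCouple} show that $\prob(\hat g_A \neq \hat g_{W'}) \leq 2 e^{-6} + 1/200 \leq 1/100$. Lemma \ref{lRisk} completes the proof. \qed

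\section{Proof of Bounds for Translates}

\textbf{Proof of the upper bound in Theorem \ref{tTrans}} Let $\hat g$ be the least-squares estimator and $h = \hat g - g$. Since $g \in A$, we have $\lvert h \rvert^2 \leq 4 \langle \xi, h \rangle - \lvert h \rvert^2$. The set $A - g$ is covered by $M$ fixed translates of $W$. Let $h_j$ be the point of least Euclidean norm in the $j$th translate. If $h$ lies in this translate, then $h = h_j + 2f$ for some $f \in W$, and $\lvert h \rvert^2 \geq \lvert h_j \rvert^2 + 4 \lvert f \rvert^2$ by convexity. Hence,
\[
\lvert h \rvert^2 \leq \max_j \left( 4 \langle \xi, h_j \rangle - \lvert h_j \rvert^2 \right) + 4 \sup_{f \in W} \left( 2 \langle \xi, f \rangle - \lvert f \rvert^2 \right).
\]
We have $\expect( \exp( (4 \langle \xi, h_j \rangle - \lvert h_j \rvert^2)/8 ) ) = 1$, so the maximum has expectation at most $8 \log M$. Taking expectations and dividing by $n$ gives the bound. \qed

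\textbf{Proof of the lower bound in Theorem \ref{tTrans}} We build a Gaussian prior from the average Jacobian of least squares over $W$. Let $\Pi$ be the Euclidean projection onto $W$. It is $1$-Lipschitz, and it is the gradient of the convex function $y \mapsto \sup_{f \in W} ( \langle y, f \rangle - \lvert f \rvert^2/2 )$. By Gaussian integration by parts,
\[
J = \expect( \Pi(\xi) \xi^{\mathsf{T}} ) = \expect( \nabla \Pi(\xi) )
\]
is symmetric with eigenvalues in $[0,1]$. The supremum defining $\Omega(W)$ is attained at $\Pi(\xi)$, so $\tr J = \expect \langle \xi, \Pi(\xi) \rangle \geq n \Omega(W)/2$. Put $\Sigma = J/(20 \kappa(W))$. By \eqref{eKConv} with $F = \Pi$, we have $\expect( \lVert \Sigma \xi \rVert_W^2 ) \leq 1/400$.

Let $g \sim \mathrm{N}(0, \Sigma (I - \Sigma)^{-1})$ be independent of the noise. Then $Y$ has covariance $(I - \Sigma)^{-1} \preceq 2I$ and $\expect(g \vert Y) = \Sigma Y$. The residual
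\[
u_0 = g - \Sigma Y \sim \mathrm{N}(0, \Sigma)
\]
is independent of $Y$. Adding an independent centred Gaussian vector to $Y$ can make its covariance $2I$, so Jensen's inequality gives $\expect( \lVert \Sigma Y \rVert_W^2 ) \leq 1/200$. Hence, $\prob(g - u_0 \notin W) \leq 1/200$.

The class $A$ of Lemma \ref{lDecoy} belongs to $\cT(W,M)$, and $\prob(\hat g_A \neq \hat g_{A^-}) \leq 3/200$. Now $g - \hat g_{A^-} = u_0 + (\Sigma Y - \hat g_{A^-})$, and the two summands are independent. By Anderson's inequality, and then the Paley--Zygmund inequality with $\expect(\lvert u_0 \rvert^4) \leq 3 (\tr \Sigma)^2$,
\[
\prob \left( \lvert g - \hat g_{A^-} \rvert^2 \geq \tfrac{1}{2} \tr \Sigma \right) \geq \prob \left( \lvert u_0 \rvert^2 \geq \tfrac{1}{2} \tr \Sigma \right) \geq \frac{1}{12}.
\]
The corresponding probability for $\hat g_A$ is at least $1/12 - 3/200 > 1/15$. The average error is therefore at least $\tr \Sigma/(30 n) \geq \Omega(W)/(1200 \kappa(W))$. \qed

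\section{Proof of Bounds for Polynomial-Time Estimators}

Let $\eta = \min\{\beta, 1 - \beta\}/4$ and $d = \lceil n^\eta \rceil$. Let $q$ be the smallest power of $4$ which is at least $n^{\beta/2} (\log n)^{1/2}$. Put $l = dq$ and $m = \lfloor n/(lq) \rfloor$. For large $n$,
\begin{equation}
m l q \geq n/2, \quad d \log n \leq q \quad \text{and} \quad l^2 \log n \leq n. \label{eParam}
\end{equation}
Split the first $mlq$ coordinates into $m$ \emph{segments}, and each segment into $l$ \emph{blocks} of $q$ coordinates. All members of $A_n$ will vanish on the remaining coordinates.

Let $\mathbb{F}$ be a field whose size is a power of $2$ in $[n, 2n)$, and fix distinct $x_1, \ldots, x_l \in \mathbb{F}$. Let $L$ be a power of $2$ in $[n^6, 2n^6)$. Put $t = \lfloor q/\log n \rfloor$ and $\theta = 12 t^{-1/2}$. Let $Q$ be the distribution of a uniform element of $\{\pm q^{-1/2}\}^q$ plus independent $\mathrm{N}(0, I_q)$ noise.

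\subsection{The Code}

\begin{lemma} \label{lInner}
For large $n$, there are unit vectors $e(a, \nu) \in \{\pm q^{-1/2}\}^q$, indexed by $a \in \mathbb{F}$ and $1 \leq \nu \leq L$, with the following properties.
\begin{enumerate}
\item For all $y \in \real^q$, we have
\[
\sum_{a, \nu} \langle y, e(a,\nu) \rangle^2 \, 1\{ \lvert \langle y, e(a,\nu) \rangle \rvert > \theta \lvert y \rvert \} \leq 144 \lvert y \rvert^2.
\]
\item For each $a$, let $Q_a$ be the distribution of $\pm e(a,\nu)$ plus $\mathrm{N}(0, I_q)$ noise, where the sign and $\nu$ are uniform. Then $Q_a$ is within $n^{-2}$ of $Q$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. Consider the matrix whose columns are $t$ given vectors among them. Its operator norm is at most twice the maximum of its bilinear form over $1/4$-nets of the two unit spheres, each of size at most $9^q$. By Hoeffding's inequality, the norm exceeds $12$ with probability at most $9^{2q} e^{-18q}$. There are at most $(4n^7)^t \leq e^{9q}$ choices of $t$ indices. Hence, with probability at least $1 - e^{-4q}$, all these matrices have norm at most $12$. On this event, fewer than $t$ indices can satisfy $\lvert \langle y, e(a,\nu) \rangle \rvert > \theta \lvert y \rvert$, because $t \theta^2 = 144$. The first property follows.

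Let $\phi$ be the standard Gaussian density on $\real^q$, and let $\psi_a$ and $\psi$ be the densities of $Q_a$ and $Q$. The function $\psi_a$ is an average of $L$ independent random densities with mean $\psi$. Each of these has the form $\chi = (\phi(\cdot - e) + \phi(\cdot + e))/2$ with $\lvert e \rvert = 1$, so $\int \chi^2/\phi = \cosh(1) < 2$. By the Cauchy--Schwarz inequality,
\[
\expect \left( \lVert Q_a - Q \rVert_{\mathrm{TV}}^2 \right) \leq \frac{1}{4} \expect \left( \int \frac{(\psi_a - \psi)^2}{\phi} \right) \leq \frac{1}{2L}.
\]
Markov's inequality and a union bound over $a$ show that the second property fails with probability at most $1/n$.
\end{proof}

Fix such vectors. Their table has polynomial length and serves as the description of $A_n$. A \emph{seed} is a polynomial $s$ over $\mathbb{F}$ of degree less than $d$. A \emph{mask} is a sequence $z = (\sigma_i, \nu_i)_{i \leq l}$ with $\sigma_i = \pm 1$ and $1 \leq \nu_i \leq L$. Define
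\[
E(s,z) = \big( \sigma_i \, e(s(x_i), \nu_i) \big)_{i \leq l} \in \real^{lq} \quad \text{and} \quad \tau = \theta l^{1/2} + 1 + 17 d^{1/2}.
\]
Note that $\tau^2 \lesssim d \log n$.

We use the weighted list-decoding algorithm for Reed--Solomon codes \citep{guruswami1999, koetter2003}. Given non-negative integers $w_i(a)$, it lists every seed $s$ such that
\begin{equation}
\sum_{i=1}^l w_i(s(x_i)) > \Big( d \sum_{i, a} w_i(a) (w_i(a) + 1) \Big)^{1/2}, \label{eGS}
\end{equation}
in time polynomial in $d$, $l$, $\lvert \mathbb{F} \rvert$ and the sum of the weights.

\begin{lemma} \label{lDecode}
Given a rational $y \in \real^{lq}$, we can compute in polynomial time a list which contains every seed $s$ with $\max_z \langle y, E(s,z) \rangle > \tau \lvert y \rvert$.
\end{lemma}

\begin{proof}
We may assume that $y \neq 0$. Let $y_1, \ldots, y_l$ be its blocks. Put $b_i(a) = \max_\nu \lvert \langle y_i, e(a,\nu) \rangle \rvert$ and
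\[
w_i(a) = \lfloor l \, b_i(a)/\lvert y \rvert \rfloor \, 1\{ b_i(a) > \theta \lvert y_i \rvert \}.
\]
Lemma \ref{lInner} gives $\sum_{i,a} w_i(a)^2 \leq 144 l^2$, so the right-hand side of \eqref{eGS} is at most $17 d^{1/2} l$. Since $\sum_i \lvert y_i \rvert \leq l^{1/2} \lvert y \rvert$, we also have
\[
\max_z \langle y, E(s,z) \rangle = \sum_i b_i(s(x_i)) \leq \Big( \theta l^{1/2} + 1 + \frac{1}{l} \sum_i w_i(s(x_i)) \Big) \lvert y \rvert.
\]
If this exceeds $\tau \lvert y \rvert$, then \eqref{eGS} holds.
\end{proof}

\subsection{The Class}

Under ($C$), there are pseudorandom generators with any polynomial stretch \citep{hastad1999}. Seeds have at least $n^\eta$ bits. We therefore have a polynomial-time map $\Gamma$ from seeds to pairs of a seed and a mask, with the following property. For a uniform seed $s$, circuits of size polynomial in $n$ distinguish $\Gamma(s)$ from a uniform pair with advantage at most $n^{-\omega(1)}$. We iterate $\Gamma$ as in the forward-secure generator of \citet{bellare2003}.

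For $1 \leq j \leq m$, a seed $s$ and a mask $z$, set $(s_j, z_j) = (s,z)$ and $(s_i, z_i) = \Gamma(s_{i-1})$ for $i > j$. Let $B(j,s,z)$ be the set of vectors whose $i$th segment has Euclidean norm at most $\tau$ for $i < j$, and equals $E(s_i, z_i)$ for $i \geq j$. Let $B_*$ be the set of vectors all of whose segments have norm at most $\tau$. Define $A_n$ to be the symmetric convex hull of $B_*$ and all the sets $B(j,s,z)$.

\textbf{Proof of Theorem \ref{tPoly}} For the first property, let $U$ be the finite set of members of the $B(j,s,z)$ which vanish on the first $j-1$ segments. Then $\conv(\pm U) \subseteq A_n \subseteq \conv(\pm U) + B_*$. Every $f \in B_*$ has
\[
\lVert f \rVert_{L^2(P_n)} \leq r := (m \tau^2/n)^{1/2} \lesssim (\log n)^{1/2}/q \leq n^{-\beta/2}.
\]
Split each element of $U$ into its $j$th segment and the later segments. The first part has norm $l^{1/2}$ and takes at most $m (2n)^d (2L)^l$ values. The second has norm at most $(n/q)^{1/2}$ and takes at most $m (2n)^d$ values. By the Gaussian maximal inequality and \eqref{eParam},
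\begin{equation}
\expect \Big( \max_{u \in U} \lvert \langle \xi, u \rangle \rvert \Big) \lesssim l (\log n)^{1/2} + (n d \log n/q)^{1/2} \lesssim n^{1/2}. \label{eWidth}
\end{equation}
By Sudakov's inequality \citep[Chapter 3 of][]{ledoux1991}, the $L^2(P_n)$ entropy of $\conv(\pm U)$ is $\lesssim \eps^{-2}$. The entropy of $B_*$ is $0$ for $\eps \geq r$, and is at most $n \log(3r/\eps) \lesssim n (r/\eps)^p \lesssim \eps^{-p}$ otherwise. This proves the entropy bound.

Least squares over a class $B$ satisfies $\lvert \hat g - g \rvert^2 \leq \lvert f - g \rvert^2 + 2 \langle \xi, \hat g - f \rangle$ for every $f \in B$. By \eqref{eWidth}, its error is $\lesssim r + n^{-1/2} \lesssim n^{-\beta/2}$ for $B = A_n$. For $B = \conv(\pm U)$, it is $\lesssim r^2 + n^{-1/2} \lesssim n^{-\beta/(1+\beta)}$.

For the second property, let $y$ have segments $y^{(1)}, \ldots, y^{(m)}$. Let $v(j,s)$ be the maximum of $\langle y, \cdot \rangle$ over $\bigcup_z B(j,s,z)$, and let $v_*$ be its maximum over $B_*$. Each of these values, together with a maximiser, can be computed to any polynomial number of bits in polynomial time, because the maximisation over $z$ separates over blocks.

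Suppose that $\max_z \langle y^{(j)}, E(s,z) \rangle \leq \tau \lvert y^{(j)} \rvert$. If $j < m$ and $\Gamma(s) = (s', z')$, then $v(j,s) \leq v(j+1, s')$. If $j = m$, then $v(j,s) \leq v_*$. Hence, the overall maximum equals either $v_*$ or some $v(j,s)$ with $s$ on the list which Lemma \ref{lDecode} produces from $y^{(j)}$. Carrying out this search for $y$ and $-y$ maximises $\langle y, \cdot \rangle$ over $A_n$.

For the third property, let $s_0$ be a uniform seed and $(s_h, z_h) = \Gamma(s_{h-1})$ for $h \geq 1$. Let $g \in A_n$ have segments $E(s_h, z_h)$. Fix a block $i$ of a segment $j$. Let $\mathcal{A}$ be the event that $\hat g$ and $g$ are at Euclidean distance at least $1$ on this block. It is decided by a polynomial-size circuit from the rounded responses and $(s_j, z_j)$.

For $1 \leq h \leq j$, define the $h$th hybrid experiment as follows. The blocks of $Y$ in segments before $h$ are drawn independently from $Q$. The pair $(s_h, z_h)$ is uniform, and later pairs are generated by $\Gamma$. Segments $h, \ldots, m$ of $Y$ are the corresponding codewords plus noise. Each experiment can be simulated by a polynomial-size circuit, at the precision read by the estimator, up to an exponentially small total variation error. Passing from the real experiment to the first hybrid therefore changes $\prob(\mathcal{A})$ by $n^{-\omega(1)}$.

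In hybrid $h < j$, the mask $z_h$ is used only in segment $h$ of $Y$. Given $s_h$, the blocks of this segment are independent with distributions $Q_{s_h(x_1)}, \ldots, Q_{s_h(x_l)}$. By Lemma \ref{lInner}, replacing them with draws from $Q$ changes $\prob(\mathcal{A})$ by at most $l n^{-2}$. After this replacement, $s_h$ is used only through $\Gamma(s_h)$. Replacing $\Gamma(s_h)$ by a uniform pair gives hybrid $h+1$, and changes $\prob(\mathcal{A})$ by $n^{-\omega(1)}$. These bounds are uniform in $h$, $i$ and $j$, since the generator is secure against non-uniform circuits. The total change from the real experiment to hybrid $j$ is at most $1/n + n^{-\omega(1)}$.

In hybrid $j$, the sign $\sigma_i$ in $z_j$ is uniform and affects only block $i$ of segment $j$. Condition on everything except this sign and the noise in this block. The estimator then observes $\pm e$ plus standard Gaussian noise, where $\lvert e \rvert = 1$. Any estimate at distance less than $1$ from the truth identifies the sign, so $\prob(\mathcal{A}) \geq \prob(\mathrm{N}(0,1) > 1) > 0.15$. Hence, $\prob(\mathcal{A}) \geq 0.1$ in the real experiment for all large $n$. Summing over the blocks and using \eqref{eParam} gives
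\[
\expect \left( \lVert \hat g - g \rVert_{L^2(P_n)}^2 \right) \geq \frac{ml}{10 n} \geq \frac{1}{20 q} \gtrsim \frac{n^{-\beta/2}}{(\log n)^{1/2}}.
\]
This average over $s_0$ is at most the supremum over $g \in A_n$. \qed

\end{document}
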